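\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\br}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dimh}{\dim_{\mathscr H}}

\begin{document}
\title[A short proof of the dimension bound for packings]{A short proof of the dimension bound for the residual set of a packing by smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Packing, residual set, Hausdorff dimension, convex curve, fractional perimeter}
\subjclass[2020]{Primary 52C15, 28A78; Secondary 52A10, 28A80.}

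\begin{abstract}
Maio and Ntalampekos showed that a scale invariant lower bound on the curvature of the curves in a planar packing forces the residual set to have local Hausdorff dimension at least $1+c$, where $c>0$ depends only on that bound. We give a short, self-contained proof. It consists of two estimates for the fractional perimeter of a single region and one double counting argument. The same proof applies to curves with corners and to packings in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{packing} inside an open set $\Omega\subset\R^2$ we mean a sequence $\{D_i\}_{i\in\N}$ of pairwise disjoint open Jordan regions contained in $\Omega$. The regions are allowed to touch. What they leave uncovered is the \textit{residual set}
\[
\mathcal S=\Omega\setminus\bigcup_{i\in\N}D_i .
\]

Lower bounds for the Hausdorff dimension of $\mathcal S$ go back to Eggleston \cite{Eg}, who treated packings by equilateral triangles, and to Hirst \cite{Hi}, who treated the Apollonian gasket. Larman \cite{La} obtained the bound $1.03$ for all packings of a square by disks, and Megeney \cite{Me} studied convex bodies of fixed orientation and bounded radius of curvature. Maio and Ntalampekos \cite[Theorem 1.1]{MN} proved the following local result, in which neither $\Omega$ nor the orientation of the regions is restricted. Our purpose is to give a simpler proof of it. Smooth will always mean $C^2$.

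\begin{theorem}\label{theorem:main}
Given $k>0$, there is $K>1$, depending only on $k$, with the following property. If $\{D_i\}_{i\in\N}$ is a packing inside an open set $\Omega\subset\R^2$, and each $\partial D_i$ is a smooth curve of curvature at least $k/\length(\partial D_i)$, then
\[
\dimh(\mathcal S\cap U)>K
\]
for all open sets $U$ that meet $\mathcal S$.
\end{theorem}

Taking $U=\Omega$ gives $\dimh\mathcal S>K$ whenever $\mathcal S\neq\emptyset$, which is automatic for connected $\Omega$. Our proof gives $K=1+10^{-9}k^{5/2}$. This value is not optimized, and for disks it is far below Larman's.

The proof in \cite{MN}, the only one we know of, develops the method of Eggleston and Larman. A cover of $\mathcal S$ is sliced by vertical lines, the regions are added to it one at a time, and the effect of each is controlled with the help of circumscribed polygons and a case analysis. It also relies on chord-arc curves and on an area estimate for quasidisks. None of these is needed here.

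We work instead with the \textit{interaction} $\int_X\int_Y|x-y|^{s-4}\,dy\,dx$ of two sets $X,Y$, for $s$ slightly larger than $1$. A region of diameter $d$ has interaction at least of order $d^s/(s-1)$ with a collar around it. Its interaction with all other regions of comparable or larger size is only $O(d^s)$, uniformly in $s$, because curved regions cannot fit closely together. Now fix a cover of $\mathcal S$, and sum over the regions that are larger than the nearby sets of the cover. An interaction between two of these regions can be charged to the smaller one. For $s$ close to $1$ there is a surplus, and only the cover can absorb it. Sections \ref{section:preliminaries} and \ref{section:proof} contain the complete proof.

The interaction of a set with its complement is its fractional perimeter, studied by Visintin \cite{Vi} in connection with fractal boundaries and by Caffarelli, Roquejoffre and Savin \cite{CRS}. Its growth like $1/(s-1)$ is well known \cite{BBM,Da}. Novaga, Paolini and Stepanov \cite{NPS} used the additivity of the ordinary perimeter on sets that barely touch to show that packings without gaps have infinite total perimeter. Our argument can be seen as a quantitative, fractional version of that idea. We use no result from these papers. The elementary facts of Section \ref{section:preliminaries} have counterparts in \cite[Section 2]{MN}, where the observation that a region has boundedly many larger neighbors is also essential; we prove them directly.

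Curvature enters only through one inequality for chords, so two extensions come at little cost. The first is \cite[Theorem 1.3]{MN}. The second gives an answer to the question about higher dimensions raised at the end of the introduction of \cite{MN}. Both are proved in Section \ref{section:extensions}.

\begin{theorem}\label{theorem:limits}
In Theorem \ref{theorem:main} it suffices that each $\partial D_i$ be a limit, in the Hausdorff metric, of smooth Jordan curves $\Gamma$ of curvature at least $k/\length(\Gamma)$.
\end{theorem}

\begin{theorem}\label{theorem:higher}
Given $n\geq2$ and $k>0$, there is $K>n-1$ with the following property. Let $D_i$, $i\in\N$, be disjoint, bounded, open, convex subsets of an open set $\Omega\subset\R^n$, such that $\partial D_i$ is smooth with all principal curvatures at least $k/\diam(D_i)$. Then $\mathcal S=\Omega\setminus\bigcup_iD_i$ satisfies $\dimh(\mathcal S\cap U)>K$ for all open sets $U$ that meet $\mathcal S$.
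\end{theorem}

\section{Preliminaries on round regions}\label{section:preliminaries}

We write $|X|$ for the area of $X$, $B(z,r)$ for an open disk, and $\mathscr H^s$ for the $s$-dimensional Hausdorff measure. We use the following classical facts. A smooth Jordan curve with non-vanishing curvature is convex and has total curvature $2\pi$; in particular, we may assume that $k\leq2\pi$. Disjoint open convex sets are separated by a line. The perimeter $L$ of a convex region $D$ of diameter $d$ satisfies $2d\leq L\leq\pi d$, and Steiner's formula holds:
\begin{equation}\label{eq:steiner}
|\{y:0<\dist(y,D)\leq t\}|=Lt+\pi t^2 .
\end{equation}
See \cite{Sc} for background on convex sets.

Let $M\geq1$. We call a bounded convex region $D$ \textit{$M$-round} if, whenever $\ell$ is a line disjoint from $D$ and $p,q\in\br D$ are both at distance $t\geq0$ from $\ell$,
\begin{equation}\label{eq:round}
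|p-q|^2\leq Mt\diam(D).
\end{equation}
This condition is scale invariant. It suffices to check it for supporting lines, since sliding $\ell$ towards $D$ decreases $t$.

\begin{lemma}\label{lemma:curvature}
If $D$ is a Jordan region and $\partial D$ is smooth with curvature $\kappa\geq k/\length(\partial D)$, then $D$ is $M$-round with $M=8\pi/k$.
\end{lemma}

\begin{proof}
Let $d=\diam(D)$. Choose coordinates $(u,v)$ so that a given supporting line is the $u$-axis, it touches $\partial D$ at the origin, and $D$ lies above it. Over the projection of $D$, the lower part of $\partial D$ is the graph of a smooth convex function $f$ with $f(0)=f'(0)=0$ and
\[
f''=\kappa\,(1+f'^2)^{3/2}\geq k/(\pi d).
\]
Hence $v\geq ku^2/(2\pi d)$ on $\br D$. Two points of $\br D$ at height $t$ are thus at most $2\sqrt{2\pi td/k}$ apart.
\end{proof}

\begin{lemma}\label{lemma:round}
Let $D_i$, $i\in\N$, be disjoint $M$-round regions with diameters $d_i$.
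\begin{enumerate}[\upshape(i)]
\item If $i\neq l$, then $\br{D_i}\cap\br{D_l}$ has at most one point.
\item If $p\in\br{D_i}$ and $0<t\leq d_i$, then $|D_i\cap B(p,t)|\geq t^2/M$.
\item A disk of radius $R$ meets at most $\pi M(1+R/r)^2$ regions with $d_i\geq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:round} with $t=0$ to a separating line.

For (ii), take a chord of $\br{D_i}$ of length $d_i$. By \eqref{eq:round}, both supporting lines parallel to it are at distance at least $d_i/M$ from it. So $\br{D_i}$ contains a triangle of area at least $d_i^2/(2M)$ on each side of the chord, and $|D_i|\geq d_i^2/M$. The homothety with center $p$ and ratio $t/d_i$ maps $D_i$ into $D_i\cap B(p,t)$, which proves (ii).

By (ii), each region counted in (iii) occupies area at least $r^2/M$ in the concentric disk of radius $R+r$. This proves (iii).
\end{proof}

\section{Proof of main theorem}\label{section:proof}

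From now on we assume only that the regions $D_i$ are $M$-round, as Lemma \ref{lemma:curvature} allows. We will find $s>1$, depending only on $M$, such that $\dimh(\mathcal S\cap U)\geq s$. Then any $K\in(1,s)$ will do.

\subsection{Initial setup and definition of the interaction}

We may assume that $U\subset\Omega$. Put
\[
d_i=\diam(D_i),\qquad D_i^*=\{y:\dist(y,D_i)\leq3d_i\}.
\]
Every point of $D_i^*$ is within $4d_i$ of every point of $D_i$.

\begin{claim}\label{claim:local}
Either $\mathcal S\cap U$ has an interior point, or $D_o^*\subset U$ for some $o\in\N$.
\end{claim}

\begin{proof}
Take $B=B(z,r)$ with $z\in\mathcal S$ and $B(z,2r)\subset U$. If a region $D_o$ with $d_o<r/4$ meets $B$, then $D_o^*\subset U$. Otherwise finitely many regions meet $B$, by Lemma \ref{lemma:round} (iii), and removing their closures from $B$ leaves an open set $V\subset\mathcal S\cap U$. If no region meets $B$, then $V=B$. If $D_i$ meets $B$, then $B$ contains an arc of $\partial D_i$, because $z\notin D_i$. By Lemma \ref{lemma:round} (i), some point of this arc avoids the other removed closures, and the nearby points outside $\br{D_i}$ lie in $V$. So $V\neq\emptyset$.
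\end{proof}

In the first case the dimension is $2$. We therefore fix $o$ with $D_o^*\subset U$, and we will show that $\mathscr H^s(\mathcal S\cap D_o^*)>0$.

For $1<s\leq3/2$ and Borel sets $X,Y$, define
\[
I(X,Y)=\int_X\int_Y|x-y|^{s-4}\,dy\,dx .
\]
This quantity is symmetric, is a measure in each argument, and is multiplied by $\lambda^s$ when both sets are dilated by $\lambda$. In polar coordinates we find
\begin{equation}\label{eq:tail}
\int_{|w|\geq t}|w|^{s-4}\,dw=\frac{2\pi}{2-s}\,t^{s-2}\leq4\pi t^{s-2}.
\end{equation}

\subsection{Two estimates for a single region}

Let $\eps=2^{-1/(s-1)}$. To each region we associate a collar, and the union of the other regions that are not much smaller:
\[
A_i=\{y:\eps d_i\leq\dist(y,D_i)\leq d_i\},\qquad
G_i=\bigcup_{l\neq i,\ d_l\geq d_i/2}D_l .
\]

\begin{lemma}\label{lemma:two}
Let $C=2000M^{3/2}$. For all $i\in\N$ and $1<s\leq3/2$,
\[
I(D_i,G_i)\leq Cd_i^s\qquad\text{and}\qquad I(D_i,A_i)\geq\frac{d_i^s}{8M(s-1)} .
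\]
\end{lemma}

\begin{proof}
We rescale so that $d_i=1$. Let $D_l$ be one of the regions forming $G_i$, and let $\ell$ be a supporting line of $D_i$ that separates it from $D_l$. By \eqref{eq:tail} and \eqref{eq:round},
\[
I(D_i,D_l)\leq4\pi\int_{D_i}\dist(x,\ell)^{s-2}\,dx
\leq4\pi\int_0^1\sqrt{Mt}\;t^{s-2}\,dt\leq8\pi\sqrt M .
\]
By Lemma \ref{lemma:round} (iii) with $R=2$ and $r=1/2$, at most $25\pi M$ of these regions are at distance less than $1$ from $D_i$. By \eqref{eq:tail}, all the others together contribute at most $4\pi|D_i|\leq4\pi$. Thus $I(D_i,G_i)\leq200\pi^2M^{3/2}+4\pi\leq C$.

Next let $y\in A_i$, let $t=\dist(y,D_i)$, and let $p$ be the point of $\br{D_i}$ nearest to $y$. The set $D_i\cap B(p,t)$ lies within $2t$ of $y$, so Lemma \ref{lemma:round} (ii) gives
\[
\int_{D_i}|x-y|^{s-4}\,dx\geq\frac{t^2}{M}(2t)^{s-4}\geq\frac{t^{s-2}}{8M}.
\]
We integrate over $y\in A_i$, using \eqref{eq:steiner} and $L\geq2$, and obtain
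\[
I(D_i,A_i)\geq\frac1{4M}\int_\eps^1t^{s-2}\,dt=\frac1{8M(s-1)} .\qedhere
\]
\end{proof}

We now fix $s=1+1/(24MC)$, so that
\begin{equation}\label{eq:two}
I(D_i,G_i)\leq Cd_i^s\qquad\text{and}\qquad I(D_i,A_i)\geq3Cd_i^s .
\end{equation}

\subsection{Main estimate}

The set $\mathcal S\cap D_o^*=D_o^*\setminus\bigcup_iD_i$ is compact. Hence, to prove that its $\mathscr H^s$-measure is positive, it suffices to bound $\sum_jr_j^s$ from below whenever it is covered by finitely many disks $B_j=B(z_j,r_j)$ with $r_j\leq d_o$. Fix such a cover, write $5B_j=B(z_j,5r_j)$, and let
\[
\mathcal F=\{i\in\N: D_i^*\subset D_o^*,\text{ and }r_j\leq d_i\text{ for each }B_j\text{ that meets }D_i^*\}.
\]
Then $o\in\mathcal F$. If $i\in\mathcal F$, then $\partial D_i\subset\mathcal S\cap D_o^*$ meets some $B_j$, so $d_i\geq\min_jr_j$. By Lemma \ref{lemma:round} (iii), $\mathcal F$ is finite.

\begin{claim}\label{claim:collar}
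For each $i\in\mathcal F$,
\[
A_i\ \subset\ G_i\ \cup\bigcup_{l\in\mathcal F:\ d_l<d_i}D_l\ \cup\bigcup_{j:\ r_j\leq d_i}5B_j .
\]
\end{claim}

\begin{proof}
Let $y\in A_i\setminus G_i$, and note that $y\in D_i^*\subset D_o^*\subset\Omega$. If $y\in\mathcal S$, then $y$ lies in some $B_j$, and $r_j\leq d_i$ because $i\in\mathcal F$. Otherwise $y\in D_l$ for some $l$ with $d_l<d_i/2$. Then $D_l^*$ lies within $4d_l<2d_i$ of $y$, so $D_l^*\subset D_i^*$. If $l\in\mathcal F$, we are done. If not, $D_l^*$ meets a disk $B_j$ with $r_j>d_l$. This disk meets $D_i^*$, so $r_j\leq d_i$, and $|y-z_j|<4d_l+r_j<5r_j$.
\end{proof}

Let $\Sigma=\sum_{i\in\mathcal F}d_i^s$. We apply $I(D_i,\cdot)$ to Claim \ref{claim:collar} and sum over $i\in\mathcal F$. With $i$ and $l$ ranging over $\mathcal F$, \eqref{eq:two} gives
\[
3C\Sigma\leq\sum_iI(D_i,G_i)+\sum_l\sum_{i:\,d_i>d_l}I(D_i,D_l)+\sum_j\sum_{i:\,d_i\geq r_j}I(D_i,A_i\cap5B_j).
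\]
The first term on the right is at most $C\Sigma$. So is the second, because its inner sum is at most $I(G_l,D_l)\leq Cd_l^s$. In the third, points $x\in D_i$ and $y\in A_i$ satisfy $|x-y|\geq\eps d_i\geq\eps r_j$. Since the regions $D_i$ are disjoint, \eqref{eq:tail} bounds the inner sum by
\[
\int_{5B_j}\int_{|x-y|\geq\eps r_j}|x-y|^{s-4}\,dx\,dy\leq100\pi^2\eps^{s-2}r_j^s .
\]
As $\Sigma$ is finite and $o\in\mathcal F$, we conclude that
\[
Cd_o^s\leq C\Sigma\leq100\pi^2\eps^{s-2}\sum_jr_j^s .
\]
Therefore $\mathscr H^s(\mathcal S\cap D_o^*)>0$ and $\dimh(\mathcal S\cap U)\geq s$. For $M=8\pi/k$ we have $s-1=1/(48000M^{5/2})>10^{-9}k^{5/2}$. This proves Theorem \ref{theorem:main}. \qed

\section{Proof of Theorems \ref{theorem:limits} and \ref{theorem:higher}}\label{section:extensions}

\begin{proof}[Proof of Theorem \ref{theorem:limits}]
By Section \ref{section:proof}, it is enough to show that a Jordan region $D$ is $M$-round if $\partial D$ is a Hausdorff limit of boundaries of $M$-round regions $E_m$. Taking convex hulls, we see that $\br{E_m}$ converges to the convex hull $E$ of $\partial D$. For convex bodies this implies that $\partial E_m\to\partial E$, and that each interior point of $E$ lies in $E_m$ for all large $m$. In particular $\partial D=\partial E$, so $D$ is the interior of $E$.

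Let $\ell$ be a supporting line of $D$. The supporting lines of $E_m$ with the same outer normal converge to $\ell$, and $\diam(E_m)\to\diam(D)$. So \eqref{eq:round} passes to the limit for $p,q\in D$. For $p,q\in\br D$, apply this to their images under a homothety centered in $D$, and let its ratio increase to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:higher}]
We replace lines by hyperplanes, disks by balls, and area by volume. Below, $c,c'$ denote positive constants that depend only on $n$ and $k$ and may change from line to line.

In Lemma \ref{lemma:curvature}, the Hessian of $f$ is at least $k/d$ times the identity, so \eqref{eq:round} holds with $M=\max\{1,8/k\}$. In Lemma \ref{lemma:round} (ii), project $D_i$ along a chord of length $d_i$. By \eqref{eq:round}, the projection contains the $(n-1)$-dimensional ball of radius $d_i/M$ about the image of the chord. The length of the fibers is a concave function, so it is at least $d_i/2$ over the concentric ball of half that radius. Hence $|D_i|\geq cd_i^n$, and the bounds in (ii) and (iii) become $ct^n$ and $c'(1+R/r)^n$.

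We take $n-1<s\leq n-1/2$, the kernel $|x-y|^{s-2n}$, and $\eps=2^{-1/(s-n+1)}$. The right side of \eqref{eq:tail} becomes $c't^{s-n}$. For $d_i=1$, the proof of Lemma \ref{lemma:two} now gives
\begin{gather*}
I(D_i,G_i)\leq c'+c'\int_0^1t^{(n-1)/2}\,t^{s-n}\,dt\leq3c',\\
I(D_i,A_i)\geq c\int_\eps^1t^{s-n}\,dt=\frac{c}{2(s-n+1)} .
\end{gather*}
For the second line we use Steiner's formula again: the volume of the $t$-neighborhood of $D_i$ has derivative at least the surface area of $D_i$, which is at least $c$ by the isoperimetric inequality. Thus \eqref{eq:two} holds for some $s>n-1$ and $C$ depending only on $n$ and $k$. Claims \ref{claim:local} and \ref{claim:collar} are unchanged, with the arc replaced by a relatively open subset of $\partial D_i$. The final summation gives $Cd_o^s\leq c'\eps^{s-n}\sum_jr_j^s$, and the theorem follows.
\end{proof}

\begin{thebibliography}{BBM01}

\bibitem[BBM01]{BBM} J. Bourgain, H. Brezis, and P. Mironescu, \emph{Another look at Sobolev spaces}, Optimal control and partial differential equations, IOS, Amsterdam, 2001, 439--455.

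\bibitem[CRS10]{CRS} L. Caffarelli, J.-M. Roquejoffre, and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem[D\'av02]{Da} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations \textbf{15} (2002), 519--527.

\bibitem[Egg53]{Eg} H. G. Eggleston, \emph{On closest packing by equilateral triangles}, Proc. Cambridge Philos. Soc. \textbf{49} (1953), 26--30.

\bibitem[Hir67]{Hi} K. E. Hirst, \emph{The Apollonian packing of circles}, J. London Math. Soc. \textbf{42} (1967), 281--291.

\bibitem[Lar67]{La} D. G. Larman, \emph{On the Besicovitch dimension of the residual set of arbitrarily packed disks in the plane}, J. London Math. Soc. \textbf{42} (1967), 292--302.

\bibitem[MN22]{MN} S. Maio and D. Ntalampekos, \emph{On the Hausdorff dimension of the residual set of a packing by smooth curves}, J. Lond. Math. Soc. (2) \textbf{105} (2022); arXiv:2010.15000.

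\bibitem[Meg]{Me} A. C. V. Megeney, \emph{The Besicovitch--Hausdorff dimension of the residual set of packings of convex bodies in $\R^n$}, Ph.D. thesis, University College London.

\bibitem[NPS24]{NPS} M. Novaga, E. Paolini, and E. Stepanov, \emph{On the total surface area of potato packings}, arXiv:2412.10905.

\bibitem[Sch14]{Sc} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[Vis91]{Vi} A. Visintin, \emph{Generalized coarea formula and fractal sets}, Japan J. Indust. Appl. Math. \textbf{8} (1991), 175--201.

\end{thebibliography}
\end{document}
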